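# Magnetic quantum number distribution in a relativistic configuration: optimal truncation of the Gram-Charlier series and expansions at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number $P(M)$ of states with magnetic quantum number $M$ in a configuration of degeneracy $G$ is usually modeled by a Gram-Charlier series, whose high orders have so far been studied numerically. We determine the accuracy of this series for a large subshell $j^N$ that is neither almost empty nor almost full. The error settles on a plateau given by the odd-even staggering and changes sign near the order $\pi^2\sigma^2$, where $\sigma^2$ is the variance. Its minimum over all truncations is reached there, and has the exact order $\sqrt G/j^3$ for even $N$ and $\sqrt G/j^4$ for odd $N$. For every configuration the series diverges at each allowed $M$. The limit $\sqrt G$ is overcome by attaching one Hermite series to each root of unity of order less than $d$. For this expansion we prove an explicit error bound proportional to $G^{1/d}$, valid in any relativistic configuration. In the large subshells above, $O(j)$ terms then give an error below $G^\eta$ for any fixed $\eta>0$.

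## I. INTRODUCTION

Statistical models of hot-plasma spectra need the numbers of levels and lines of complex configurations. These follow from $P(M)$, since $Q(J)=P(J)-P(J+1)$ levels have angular momentum $J$. Bethe [1] used a Gaussian form for $P(M)$, and Bauche and Bauche-Arnoult [2] added the kurtosis term. Such smooth forms miss the odd-even staggering studied in Refs. [3,4].

Poirier and Pain [5] obtained all the cumulants of $P(M)$ and built the Gram-Charlier and Edgeworth series to high order. Their computations show an error that levels off, and they suggest that both series diverge. A second paper [6] reports optimal truncation orders for $Q(J)$ in several examples. Both papers leave the mathematical analysis open. Exact values are available from recurrences [5] and from a discrete Fourier sum due to Pain and Blanc [7], but these do not tell how accurate a cumulant expansion can be.

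For one subshell, $P(M)$ counts the partitions of an integer inside a rectangle. Takács [8] treated the Gaussian region. Melczer, Panova and Pemantle [9] obtained a formula with relative error tending to zero throughout the large-deviation region. The idea of adding contributions from the roots of unity is that of Hardy and Ramanujan, and Almkvist and Andrews [10] applied it to these partitions. To our knowledge, error bounds of the kind given below have not been proved.

The object of this work is to find the best accuracy that the Gram-Charlier series can reach, and to go beyond it. The generating function is bounded in Sec. II, and the remainder of a Hermite series is given in Sec. III. The expansion at roots of unity and its error bound (IV.4) are derived in Sec. IV. The ordinary series is analyzed in Sec. V, whose results are Eqs. (V.3)–(V.5) and (V.18). The Edgeworth series is considered in Sec. VI, and the paper ends with a comparison with published data.

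## II. THE GENERATING FUNCTION IN THE COMPLEX PLANE

### A. Definitions

Consider a configuration $j_1^{N_1}\cdots j_w^{N_w}$ of open subshells with even degeneracies $g_i=2j_i+1$. One has [5]

$$Z(\tau)=\sum_MP(M)e^{M\tau}=\prod_{i=1}^w\prod_{p=1}^{N_i}\frac{\sinh((g_i+1-p)\tau/2)}{\sinh(p\tau/2)},\tag{II.1}$$

$$G=\prod_i\binom{g_i}{N_i},\qquad J_{\max}=\frac12\sum_iN_i(g_i-N_i),\qquad\sigma^2=\frac1{12}\sum_iN_i(g_i-N_i)(g_i+1).$$

The allowed values are $M=-J_{\max},-J_{\max}+1,\dots,J_{\max}$. For these $P(M)\ge1$, and

$$P(M)=\frac1{2\pi}\int_{-\pi}^{\pi}Z(it)e^{-iMt}\,dt\tag{II.2}$$

with a $2\pi$-periodic integrand. We write $\|F\|$ for the maximum of $|F(M)|$ over the allowed values, and $g_*=\prod_i(g_i+1)$.

### B. Growth in the real direction

The function $Z$ is even, entire and of exponential type. Its zeros $\pm it_l$ are imaginary, with $t_l\ge2\pi/\max g_i$. Hadamard's factorization gives

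$$Z(\tau)=G\prod_l(1+\tau^2/t_l^2),\qquad\sum_lt_l^{-2}=\sigma^2/2,\qquad\sum_lt_l^{-4}=-\kappa_4/12,\tag{II.3}$$

where $\kappa_4$ is the fourth cumulant. As in Newman's work on the Lee-Yang property [11], it follows that for real $s,t$

$$|Z(s+it)|\le Z(s)\le Ge^{\sigma^2s^2/2}.\tag{II.4}$$

### C. Cancellation away from the roots of unity

*For every integer $d\ge2$ and all real $s,t$,*

$$|Z(s+it)|\le\big[g_*Z(ds)\big]^{1/d}\exp\left(w\sum_{r=1}^{d-1}\frac1{r|\sin(rt/2)|}\right).\tag{II.5}$$

Both sides factorize, so it is enough to consider one subshell. Let $Z_n$ be its generating function with $n$ electrons. We use the grand-canonical identity

$$\sum_{n=0}^g(-e^{a+i\varphi})^nZ_n(s+it)=\prod_{m=-j}^j\left(1-e^{a+ms+i(\varphi+mt)}\right),$$

whose probabilistic form is used for related bounds in Ref. [12]. Appendix A shows that for real $X,\varphi$

$$\log|1-e^{X+i\varphi}|\le\frac1d\log(1+e^{dX})-\sum_{r=1}^{d-1}\beta_r(|X|)\cos r\varphi,\tag{II.6}$$

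where $\beta_r$ is positive, decreasing and at most $1/r$.

The sequence $\beta_r(|a+ms|)$ is unimodal in $m$. It is therefore a positive superposition of indicator functions of intervals, with total weight at most $1/r$. On any interval, $|\sum_m\cos r(\varphi+mt)|\le1/|\sin(rt/2)|$. Extracting the coefficient of $e^{iN\varphi}$, we find that $|Z_N(s+it)|$ is at most the exponential in (II.5) multiplied by

$$e^{-aN}\prod_m(1+e^{d(a+ms)})^{1/d}=\left[\sum_{n=0}^ge^{da(n-N)}Z_n(ds)\right]^{1/d}.$$

The $Z_n(ds)$ are elementary symmetric functions of positive numbers, hence log-concave in $n$ by Newton's inequalities. With the choice $e^{da}=Z_{N-1}(ds)/Z_N(ds)$, none of the $g+1$ terms exceeds the term $n=N$. This proves (II.5).

## III. REMAINDER OF A HERMITE SERIES

For an entire function $f$, write

$$e^{z^2/2}f(z)=\sum_{l\ge0}c_l(iz)^l,\qquad f_k(\xi)=e^{-\xi^2/2}\sum_{l\le k}c_l(i\xi)^l.$$

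The Fourier transform of $f_k$ is a truncated Hermite series,

$$\frac1{2\pi}\int_{\mathbb R}f_k(\xi)e^{-i\xi x}d\xi=\frac{e^{-x^2/2}}{\sqrt{2\pi}}\sum_{l\le k}c_lHe_l(x).\tag{III.1}$$

Cauchy's formula for a Taylor polynomial gives, for any $R>0$ and real $\xi\ne\pm R$,

$$f_k(\xi)=f(\xi)\mathbf 1_{|\xi|<R}+\Delta_k(\xi),\qquad\Delta_k(\xi)=\frac1{2\pi i}\oint_{|z|=R}f(z)e^{(z^2-\xi^2)/2}\left(\frac\xi z\right)^{k+1}\frac{dz}{\xi-z}.\tag{III.2}$$

Unless otherwise stated we take

$$R=\sqrt{k+1},\qquad B=\max_{|z|=R}|f(z)|e^{-(\operatorname{Im}z)^2}.$$

Put $u=|\xi|-R$. Then $(|\xi|/R)^{k+1}e^{(R^2-\xi^2)/2}\le e^{-u^2/2}$. If $\varphi$ is the angle between $z$ and $\xi$, then $|\xi-z|\ge\max(|u|,R|\varphi|/\pi)$. Integrating over $\varphi$ and then over $\xi$, we get

$$|\Delta_k(\xi)|\le Be^{-u^2/2}\left(1+\log^+\frac R{|u|}\right),\qquad\frac1{2\pi}\int_{\mathbb R}|\Delta_k|\,d\xi\le B\,[2+\log(k+1)].\tag{III.3}$$

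Thus truncating the series at order $k$ amounts to cutting the Fourier integral at $|\xi|=R$, with an error controlled by $B$.

## IV. GRAM-CHARLIER SERIES AT THE ROOTS OF UNITY

### A. General formulas

Fix $d\ge2$ and put $V=d\sigma^2/2$. Let $\Theta_d$ be the set of distinct angles $2\pi n/r$ with $0\le n<r<d$. We define

$$e^{-V\tau^2/2}Z(i\theta+\tau)=\sum_{l\ge0}c_l(\theta)(\sqrt V\tau)^l,\tag{IV.1}$$

$$P_d(M;k)=\frac{e^{-M^2/2V}}{\sqrt{2\pi V}}\sum_{\theta\in\Theta_d}e^{-iM\theta}\sum_{l\le k}c_l(\theta)He_l\!\left(\frac M{\sqrt V}\right).\tag{IV.2}$$

For $d=2$ one has $V=\sigma^2$ and $\Theta_2=\{0\}$, so $P_2$ is exactly the Gram-Charlier sum $P_{\rm GC}(M;k)$ of Ref. [5]. For $d>2$, the wider Gaussian compensates the growth of $Z(ds)^{1/d}$ in (II.5).

The coefficients again follow from explicit cumulants. Define the Apostol-Bernoulli numbers by $x/(\zeta e^x-1)=\sum_l\mathcal B_l(\zeta)x^l/l!$. Logarithmic differentiation of (II.1) shows that $Z(i\theta+\tau)$ is its leading monomial in $\tau$ multiplied by $\exp\sum_{l\ge1}\kappa_l(\theta)\tau^l/l!$, where

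$$\kappa_l(\theta)=J_{\max}\delta_{l1}+\frac1l\sum_{n=1}^w\sum_{p=1}^{N_n}\left[(g_n+1-p)^l\mathcal B_l\big(e^{i(g_n+1-p)\theta}\big)-p^l\mathcal B_l\big(e^{ip\theta}\big)\right].\tag{IV.3}$$

At $\theta=0$ these are the cumulants of Ref. [5].

### B. Error bound for any configuration

*If $\frac43\log G\le k+1\le\pi^2V/(d-1)^4$, then*

$$\boxed{\ \|P_d(\cdot\,;k)-P\|\le8\,(g_*G)^{1/d}\exp\left(11w\sqrt{\frac V{k+1}}\right).\ }\tag{IV.4}$$

To prove this, put $\rho=\sqrt{(k+1)/V}$ and $B_0=(g_*G)^{1/d}e^{11w/\rho}$. Distinct points of $\Theta_d+2\pi\mathbb Z$ are at least $2\pi/(d-1)^2\ge2\rho$ apart. The arcs $|t-\theta|<\rho$ are therefore disjoint, and there are at most $\pi/\rho$ of them in a period.

If $t$ is at distance at least $\rho/2$ from all these points, then $|\sin(rt/2)|\ge r\rho/2\pi$ for $r<d$. Since $2\pi\sum r^{-2}<11$, Eqs. (II.4) and (II.5) give

$$|Z(s+it)|e^{-Vs^2}\le B_0.\tag{IV.5}$$

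We apply Sec. III to $f(z)=Z(i\theta+iz/\sqrt V)$. The circle $|z|=R$ becomes $s^2+(t-\theta)^2=\rho^2$. Its points with $|t-\theta|\ge\rho/2$ satisfy (IV.5). At its other points $Vs^2\ge\frac34(k+1)\ge\log G$, and (II.4) gives

$$|Z(s+it)|e^{-Vs^2}\le Ge^{-(1-1/d)Vs^2}\le G^{1/d}.$$

Hence $B\le B_0$. By (III.1)–(III.3), the term $\theta$ of (IV.2) reproduces the contribution of the arc $|t-\theta|<\rho$ to (II.2), with an error at most

$$B_0[2+\log(k+1)]/\sqrt V\le2\rho B_0.$$

By (IV.5), the rest of the period contributes at most $B_0$. The total error is at most $(1+2\pi)B_0$, which proves (IV.4).

### C. Case of large subshells

Fix $w$ and $\varepsilon>0$. Let the largest degeneracy $g$ tend to infinity, the filling fraction of that subshell staying in $[\varepsilon,1-\varepsilon]$. Then $\log G$ is of order $g$, $\sigma^2=O(g^3)$, and $g_*\le(g+1)^w$.

Given $\eta>0$, choose $d>3/\eta$. Then take $k=\lceil Cg\rceil$, with $C$ so large that the exponential in (IV.4) is at most $G^{\eta/3}$ and that $k\ge\frac43\log G$. For large $g$ we obtain

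$$\|P_d(\cdot\,;k)-P\|\le G^\eta\quad\text{with }O(g)\text{ Hermite terms.}\tag{IV.6}$$

The error on $Q(J)$ is at most twice as large.

For one subshell and $|M|\le(1-\delta)J_{\max}$ with fixed $\delta>0$, the *relative* error can be made exponentially small. Indeed $P(M)$ counts the partitions of $J_{\max}-|M|$ in an $N\times(g-N)$ rectangle, and it is nonincreasing in $|M|$ because $Q(J)\ge0$. The rectangle contains a square of side $n=\lfloor\min(N,g-N,\sqrt{\delta J_{\max}})\rfloor$. Therefore $P(M)\ge\binom{2n}n/(n^2+1)\ge e^{cg}$ for some $c>0$, and it suffices to take $\eta$ small. This is the range in which Ref. [9] gives a relative error $o(1)$.

## V. ACCURACY OF THE ORDINARY GRAM-CHARLIER SERIES

### A. Statement of the results

We now consider one subshell with $\varepsilon\le N/g\le1-\varepsilon$ and $g\to\infty$. The positive constants $c,C$ depend only on $\varepsilon$, and $\asymp$ means equality up to such constants. The order $k$ is even, since odd terms vanish. Let $\nu=0$ for even $N$ and $\nu=1$ for odd $N$, and put

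$$E_k(M)=P_{\rm GC}(M;k)-P(M),\qquad L=\pi\sigma,\qquad b=\left(\frac{3\sigma^4}{|\kappa_4|}\right)^{1/4},\qquad\lambda=\frac{k+3/2-L^2}L.$$

Here $\kappa_4=-\sigma^2[g^2+g-N(g-N)]/10$, so that $b\asymp g^{1/4}$ and $L\asymp g^{3/2}\asymp b^6$. We define the staggering wave

$$W(M)=(-1)^{J_{\max}-M}\frac{A_0}{2\sqrt\pi\,\sigma}\left(\frac M{2\sigma^2}\right)^\nu e^{-M^2/4\sigma^2},\qquad A_0=\frac{(g/2)!}{\lfloor N/2\rfloor!\,\lfloor(g-N)/2\rfloor!}.\tag{V.1}$$

Stirling's formula gives $\|W\|\asymp\sqrt G\,g^{-7/4-\nu/2}$. With $\operatorname{Si}$ the sine integral, we also define

$$\chi_\nu(\Omega)=\frac8\pi\int_0^\infty\zeta^3e^{-\zeta^4}\left[\operatorname{Si}(\Omega\zeta)-\nu\sin(\Omega\zeta)\right]d\zeta.\tag{V.2}$$

This function is odd and continuous, and tends to $1$ at $+\infty$. It is positive for $\Omega>0$. Indeed $\operatorname{Si}(X)-\nu\sin X$ increases from $0$ on $[0,\pi]$, and $\operatorname{Si}(X)\ge\operatorname{Si}(2\pi)>1$ for $X\ge\pi$.

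We shall prove the following two properties.

*There is a constant $C_1$ such that, uniformly in $M$ and in $C_1g\le k\le4\pi^2\sigma^2-C_1g^2$,*

$$E_k(M)=\chi_\nu(b\lambda)\,W(M)+o(\|W\|).\tag{V.3}$$

*The minimum of the error over all orders $k\ge0$ satisfies*

$$\boxed{\ \min_k\|E_k\|\asymp\frac{\sqrt G}{g^{3+\nu}},\ }\tag{V.4}$$

*and every optimal order satisfies*

$$k=\pi^2\sigma^2+(1+o(1))\times\begin{cases}\dfrac{\Gamma(3/4)}{3\,\Gamma(1/4)}\,b^2,&N\text{ even},\\[2mm](\pi\sigma)^{2/3},&N\text{ odd}.\end{cases}\tag{V.5}$$

### B. The generating function near $t=\pi$

From now on $x=M/\sigma$ and $f(z)=Z(iz/\sigma)$. The function $f$ is even and $f(z+2L)=(-1)^\nu f(z)$, so $f(L+v)$ has parity $(-1)^\nu$ in $v$. Put

$$A=e^{-i\pi J_{\max}}A_0(-i/\sigma)^\nu.$$

This number is real, and $|A|\asymp\sigma\|W\|\asymp\sqrt G\,g^{-1/4-\nu/2}$. A Gaussian integration gives

$$\sigma W(M)=\frac1{2\pi}\int_{\mathbb R}Au^\nu e^{-u^2}e^{-i(L+u)x}du.\tag{V.6}$$

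Two estimates are proved in Appendix B. First, for complex $|v|\le c\sqrt g$,

$$f(L+v)=Av^\nu\exp\left[-v^2-\frac{v^4}{b^4}+O\!\left(\frac{|v|^2}g+\frac{|v|^6}{g^2}\right)\right].\tag{V.7}$$

Second, suppose that $\operatorname{Re}z$ is at distance at least $C_0\sqrt g$ from $2L\mathbb Z$, where $C_0$ is a large constant. If $v=u+iy$ is the difference between $z$ and the nearest odd multiple of $L$, then

$$|f(z)|e^{-y^2}\le C|A|\left(|v|^\nu e^{-0.9u^2-y^4/2b^4}+e^{-cg}\right).\tag{V.8}$$

### C. The two plateaus

Section III gives

$$\sigma P_{\rm GC}(M;k)=\frac1{2\pi}\int_{-R}^Rf(\xi)e^{-i\xi x}d\xi+O\big(B\log(k+2)\big),\tag{V.9}$$

and $\sigma P(M)$ is the same integral taken over $[-L,L]$. By (II.4) one always has $B\le G$.

Let $\delta$ be the distance from $R$ to the nearest odd multiple of $L$. Suppose that the distance from $R$ to $2L\mathbb Z$ exceeds a large multiple of $\sqrt g$, as it does in the range of (V.3). On the circle $|z|=R$, the points with $y^2\ge2\log G$ satisfy $|f|e^{-y^2}\le1$ by (II.4). The other points have $R-|\operatorname{Re}z|\le2\log G/R$, so (V.8) applies to them. This displacement is $o(1)$ if $R\ge L/2$, while $|u|\ge L/2$ if $R<L/2$. Hence

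$$B\le C|A|\left(be^{-0.8\delta^2}+e^{-cg}\right).\tag{V.10}$$

Take $k$ in the range of (V.3) with $\delta^2\ge\frac13\log g$. Then $B\log(k+2)=O(|A|g^{-1/60}\log g)$. By periodicity of the integrand,

$$\sigma E_k(M)=\frac{\operatorname{sgn}(R-L)}{2\pi}\int_{-\delta}^{\delta}f(L+u)e^{-i(L+u)x}du+o(|A|).$$

By (V.6)–(V.8) and dominated convergence, this equals $\operatorname{sgn}(R-L)\,\sigma W(M)+o(|A|)$. Since $b|\lambda|\to\infty$, Eq. (V.3) is proved for these orders.

### D. The crossover

Assume now $|R-L|^2\le\frac13\log g$, so that $e^{\lambda^2/4}\le Cg^{1/3}$. We use (III.2) with the radius $L$ instead of $\sqrt{k+1}$. Then $\sigma E_k$ is exactly the Fourier transform of $\Delta_k$. By parity,

$$\sigma E_k(M)=\frac1{2\pi^2i}\int_0^\infty d\xi\,\cos\xi x\int f(z)e^{(z^2-\xi^2)/2}\left(\frac\xi z\right)^{k+1}\frac{2\xi\,dz}{\xi^2-z^2},\tag{V.11}$$

where $z$ runs upward along the right half of the circle. The singularity at $\xi=z=L$ is absolutely integrable.

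Put $\xi=L+u$, $z=L+v$ and $Y=g^{3/10}$. We have

$$(\xi/L)^{k+1}e^{(L^2-\xi^2)/2}\le e^{-u^2/2+(|\lambda|+1)|u|}.$$

Together with (II.4) and (V.8), this shows that the regions $|u|>Y$ and $|\operatorname{Im}z|>Y$ contribute $O(|A|e^{-cg^{1/5}})$. The remaining arc is moved to the segment $v=iy$, $|y|\le Y$, keeping $z=L$ fixed so that no pole is crossed. The two horizontal connections have length $O(Y^2/L)$ and obey the same bound.

Define $S(u,v)$ by

$$e^{(u-v)S}=\left(\frac\xi z\right)^{L^2+\lambda L}\frac{2\sqrt{\xi z}}{\xi+z}\,e^{(z^2-\xi^2)/2+u^2-v^2}.$$

It is analytic for complex $|u|,|v|,|\lambda|\le Y$. With $U=1+|\lambda|+|u|+|v|$, expansion of the logarithms gives

$$S=\lambda+\frac{u^2+uv+v^2}{3L}-\frac{\lambda(u+v)}{2L}+O\!\left(\frac{U^3}{L^2}\right).\tag{V.12}$$

Let $S_e$ and $S_o$ be the even and odd parts of $S$ under $(u,v)\to(-u,-v)$, and let $h(y)=f(L+iy)e^{-y^2}$. The product $h(y)\cos(\pi M+ux)$ is invariant under $(u,y)\to(-u,-y)$. Averaging over this reflection, we obtain

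$$\sigma E_k(M)=\frac1{2\pi^2}\int_{-Y}^Y\cos(\pi M+ux)\,e^{-u^2}\Psi(u)\,du+O\big(|A|e^{-cg^{1/5}}\big),\tag{V.13}$$

$$\Psi(u)=\int_{-Y}^Yh(y)D(u,iy)\,dy,\qquad D(u,v)=e^{(u-v)S_o}\,\frac{\sinh((u-v)S_e)}{u-v}.$$

By (V.7), uniformly for complex $|y|\le2Y$,

$$h(y)=A(iy)^\nu e^{-y^4/b^4+o(1)}.\tag{V.14}$$

Since $U^3/L\to0$, replacing $S$ by $\lambda$ changes $D(u,iy)$ by $O(e^{|\lambda u|}U^2/L)$. It therefore changes (V.13) by $O(|A|e^{\lambda^2/4}b^4/L)=O(|A|g^{-1/6})$. After this replacement $D=\frac12\int_{-\lambda}^\lambda e^{\mu(u-iy)}d\mu$, and the integral over $u$, which may be extended to $\mathbb R$, is Gaussian:

$$\sigma E_k(M)=\frac{e^{-x^2/4}}{4\pi^{3/2}}\int_{-\lambda}^\lambda e^{\mu^2/4}\cos\left(\pi M+\frac{\mu x}2\right)\hat h(\mu)\,d\mu+o(|A|),\qquad\hat h(\mu)=\int_{-Y}^Yh(y)e^{-i\mu y}dy.$$

Shifting the last path to $\operatorname{Im}y=-b\operatorname{sgn}\mu$ gives

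$$|\hat h(\mu)|\le C|A|b^{1+\nu}\big(e^{-b|\mu|}+e^{-cg^{1/5}}\big).$$

Also $\mu^2/4\le b|\mu|/2$ in the range of integration. We may thus set $\mu=\omega/b$, $y=b\zeta$ and use dominated convergence, uniformly in $x$ and $\lambda$. For odd $N$ the cosine equals $-\sin(\pi M)\sin(\omega x/2b)$, which cancels the extra factor $b$. The result is $\sigma W(M)$ multiplied by

$$\frac1{2\pi}\int_{-\Omega}^{\Omega}d\omega\int_{\mathbb R}(i\omega\zeta)^\nu e^{-\zeta^4-i\omega\zeta}d\zeta=\frac2\pi\int_0^\infty e^{-\zeta^4}\left[\frac{\sin\Omega\zeta}\zeta-\nu\Omega\cos\Omega\zeta\right]d\zeta$$

at $\Omega=b\lambda$, up to $o(|A|)$. An integration by parts identifies this factor with (V.2), which completes the proof of (V.3).

### E. The optimal order

Fix a small $\eta>0$. In the range of (V.3), the orders with $b|\lambda|\ge\eta$ have an error of order $\|W\|$, which is much larger than (V.4). We therefore examine $|\lambda|\le\eta/b$.

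Put $\Lambda=|\lambda|+b^{-2}$, so that $1/L=O(\Lambda^3)$ and $\Lambda b\le1$. Inserting (V.12) in $D$ gives, also for complex $u,v,\lambda$,

$$D=\lambda+\frac{\lambda^3(u-v)^2}6+\frac{u^2+uv+v^2}{3L}+\frac{\lambda^5(u-v)^4}{120}+\frac{\lambda^2(u-v)(u^3-v^3)}{6L}+O\big(\Lambda^7b^6e^{2U/b}\big).$$

To check the remainder, note that powers of $1+U/b$ are absorbed in the exponential. The omitted terms of the hyperbolic sine are then $O(\Lambda^7b^6)$. The factor containing $S_o$ contributes $O(\Lambda^2b^{-4})$, and the remainder in (V.12) contributes $O(b^{-9})$. Both are $O(\Lambda^7b^6)$ because $\Lambda\ge b^{-2}$.

Let $I=\int_{-Y}^Yh(y)(iy)^\nu dy$, so that $|I|\asymp|A|b^{1+2\nu}$. The function $\Psi$ has parity $(-1)^\nu$. Cauchy's inequalities on $|u|\le b$, and the bound itself for $b/2\le|u|\le Y$, give

$$\Psi(u)=Iu^\nu\left[\alpha_0+\alpha_1u^2+O\big(\Lambda^{5+2\nu}u^4e^{|u|}\big)\right].$$

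In (V.13) the first two terms produce $\pm e^{-x^2/4}$ times two fixed polynomials in $x$, of degrees $\nu$ and $\nu+2$. These are linearly independent on $[0,1]$, which the allowed $x$ cover with mesh $1/\sigma\to0$. Hence $e_k=\sigma\|E_k\|/|I|$ satisfies

$$c(|\alpha_0|+|\alpha_1|)-C\Lambda^{5+2\nu}\le e_k\le C\big(|\alpha_0|+|\alpha_1|+\Lambda^{5+2\nu}\big).\tag{V.15}$$

Consecutive even orders correspond to a step $2/L\asymp b^{-6}$ in $\lambda$.

*Even $N$.* The expansion of $D$ gives

$$\alpha_0=\lambda-\lambda_0+O(|\lambda|^3b^2+b^{-6}),\qquad\alpha_1=\frac1{3L}+O(|\lambda|^3+b^{-8}),\tag{V.16}$$

where, by (V.14),

$$\lambda_0=\frac1{3LI}\int_{-Y}^Yy^2h(y)\,dy\sim\frac{\Gamma(3/4)}{\Gamma(1/4)}\frac{b^2}{3L}.$$

We have $|\lambda|^3b^2\le C\eta^2|\lambda-\lambda_0|+Cb^{-10}$. For small $\eta$, Eq. (V.15) thus gives $e_k\ge c|\lambda-\lambda_0|-Cb^{-6}$. When $\lambda-\lambda_0=O(b^{-6})$, we have $\alpha_0=O(b^{-6})$, $\alpha_1\sim1/(3L)$ and $\Lambda^5=O(b^{-10})$, so that $e_k\asymp b^{-6}$. Such orders exist. The minimum of $\|E_k\|$ is therefore of order $|A|b^{-5}/\sigma\asymp\sqrt G/g^3$, and it requires $k=L^2+L\lambda_0+O(1)$.

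*Odd $N$.* Only the terms of $D$ odd in both variables contribute, and

$$\alpha_0=\frac{L^{-1}-\lambda^3}3+O(\Lambda^5b^2),\qquad\alpha_1=-\frac{\lambda^5}{30}-\frac{\lambda^2}{6L}+O(\Lambda^7b^2).\tag{V.17}$$

Put $\lambda_0=L^{-1/3}\asymp b^{-2}$. For small $\eta$, if $\lambda/\lambda_0$ stays away from $1$, then $|\alpha_0|$ is of order $\Lambda^3$ and $e_k$ is at least of order $b^{-6}$. If $\frac12\le\lambda/\lambda_0\le\frac32$, the two main terms of $\alpha_1$ have the same sign, so $|\alpha_1|\asymp b^{-10}$ and $e_k\ge cb^{-10}$.

On the latter interval $\alpha_0$ is a real function of $\lambda$ that changes sign. It is analytic and $O(b^{-6})$ in the disk $|\lambda|\le2\lambda_0$, so its derivative on the interval is $O(b^{-4})$. At the even order closest to its zero, $\alpha_0=O(b^{-10})$ and $e_k\asymp b^{-10}$. The minimum of $\|E_k\|$ is therefore of order $|A|b^{-7}/\sigma\asymp\sqrt G/g^4$, and it requires $\lambda\sim L^{-1/3}$.

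This proves (V.4) and (V.5) among the orders covered by (V.3).

### F. Remaining orders and divergence

Let $\ell=\lfloor J_{\max}/2\rfloor$ and let $M_0$ be an allowed value closest to $\sigma$. We isolate the staggering with the alternating average

$$T[F]=4^{-\ell}\sum_{p=-\ell}^{\ell}(-1)^p\binom{2\ell}{\ell+p}F(M_0+p),\qquad|T[F]|\le\|F\|.$$

In a Fourier integral, $T$ inserts the factor $\sin^{2\ell}(\xi/2\sigma)$. This factor is at most $e^{-cg^2}$ within $3L/4$ of $2L\mathbb Z$. It tends to $1$ at $\xi=L+u$ for fixed $u$, since $\ell/\sigma^2\to0$. By (V.6)–(V.8),

$$T[P]=W(M_0)+o(\|W\|),\qquad|T[P]|\asymp\|W\|.$$

Suppose first that $|R-2nL|\le L/2$ for some $n\ge0$. The inserted factor is negligible between $R$ and $2nL$, and also for $\big||\xi|-R\big|\le L/4$. Outside the latter region $\Delta_k$ is negligible by (III.3). Thus

$$T[E_k]=(2n-1)T[P]+O\big(Ge^{-cg^2}\log(k+2)\big).$$

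Suppose next that $|R-(2n+1)L|\le L/2$ for some $n\ge1$. Then (V.8)–(V.10) give

$$E_k=2nP+O(|A|\log(k+2)),\qquad\|P\|\ge G/(2J_{\max}+1).$$

In both cases $\log(k+2)\le C\log(g(n+2))$, so $\|E_k\|\ge c\|W\|$ uniformly in $n$. The only orders left have $L/2<R<3L/2$ and lie in the range of (V.3). This completes the proof of (V.4) and (V.5).

Finally, (V.9) and $B\le G$ hold for every configuration. Keeping the configuration fixed and counting the periods in $[-R,R]$, we get

$$P_{\rm GC}(M;k)=\frac{\sqrt k}{\pi\sigma}P(M)+O(\log k)\qquad(k\to\infty).\tag{V.18}$$

The series therefore diverges to $+\infty$ at every allowed $M$.

## VI. EDGEWORTH SERIES

We return to the assumptions of Sec. V A. *If $F(M)=\Phi(M)e^{-M^2/2\sigma^2}$, where $\Phi$ is any polynomial of degree at most $n=\lfloor J_{\max}/5\rfloor$, then*

$$\|F-P\|\ge c\|W\|.\tag{VI.1}$$

The Edgeworth series truncated at order $s$ has this form with degree at most $3s$. It is thus limited by the staggering at all orders $s\le J_{\max}/15$.

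To prove (VI.1), we may assume $\|F-P\|\le G$. Since $J_{\max}^2/\sigma^2=O(g)$, we then have $\|\Phi\|\le e^{Cg}$. Choose $n+1$ equally spaced allowed values with spacing at least $J_{\max}/n$. For complex $|\zeta|\le2J_{\max}$, Lagrange interpolation gives

$$|\Phi(\zeta)|\le e^{Cg}(6n)^n/n!,\qquad|F(\zeta)|\le e^{Cg}(6e)^n.$$

Now $4^\ell T[F]$ is, up to sign, a finite difference of order $2\ell$. It is bounded by the maximum of $|F^{(2\ell)}|$ on $[-J_{\max},J_{\max}]$. Cauchy's inequality with radius $J_{\max}\ge2\ell$ yields

$$|T[F]|\le4^{-\ell}e^{Cg}(6e)^n\to0,$$

because $6e<2^5$. Since $\|F-P\|\ge|T[P]|-|T[F]|$, Eq. (VI.1) follows.

## VII. DISCUSSION AND CONCLUSION

For a large subshell, the Gram-Charlier series gives the central values of $P(M)$ to about half of their digits after $O(j)$ terms, and no truncation has a substantially smaller maximum error. The error is $-W$ below the order $\pi^2\sigma^2$, where the peak of the generating function at $t=\pi$ is omitted. It is $+W$ above that order, where the peak is counted twice. Optimal truncation gains only a power of $j$. The expansion (IV.2) reaches an error $G^\eta$ for any fixed $\eta>0$, still with $O(j)$ terms.

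These formulas may be compared with published data. For $j=15/2$, $N=8$, Ref. [5] reports that the error at $M=0$ levels off near $-2.5$. Equation (V.1), with $A_0=70$ and $\sigma^2=272/3$, gives $-W(0)\simeq-2.1$. For the companion series of $Q(J)$, Ref. [6] reports the optimal numbers of terms listed below. Equation (V.5) suggests about $\pi^2\sigma^2/2$ terms.

| Configuration | $\sigma^2$ | $\pi^2\sigma^2/2$ | Optimum in Ref. [6] |
|---|---|---|---|
| $(5/2)^2$ | $14/3$ | 23.0 | 23 |
| $j=1/2,\dots,9/2$, one electron each | $215/12$ | 88.4 | 92 |
| $j=1/2,\dots,11/2$, one electron each | $179/6$ | 147.2 | 148 |
| $j=1/2,\dots,15/2$, one electron each | $202/3$ | 332.3 | 334 |

These cases lie outside the hypotheses of (V.5), so the agreement only suggests that the rule holds more widely. The bound (IV.4) and the divergence (V.18) are proved for every configuration. The sharp results (V.3)–(V.5) and (VI.1) are asymptotic and concern one subshell whose filling fraction stays away from $0$ and $1$. The constants in (IV.4) have not been optimized, and for small configurations the recurrences of Ref. [5] remain the practical method.

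## Appendix A: Proof of the trigonometric inequality

At $X=0$, Eq. (II.6) is a majorant of the type constructed by Carneiro and Vaaler [13]. We give a direct proof for all $X$. The function

$$H(X)=\log|1-e^{X+i\varphi}|-\frac1d\log(1+e^{dX})=\frac12\log(2\cosh X-2\cos\varphi)-\frac1{2d}\log(2+2\cosh dX)$$

is even and tends to $0$ at infinity. For $X>0$, multiplying the Poisson series $\sum_re^{-|r|X+ir\varphi}$ by $\cosh dX-\cos d\varphi$ gives

$$\frac{\sinh X\,(\cosh dX-\cos d\varphi)}{\cosh X-\cos\varphi}=\sinh dX+2\sum_{r=1}^{d-1}\sinh((d-r)X)\cos r\varphi.$$

Since $-\cos d\varphi\le1$, it follows that

$$H'(X)=\frac{\sinh X}{2(\cosh X-\cos\varphi)}-\frac{\sinh dX}{2(1+\cosh dX)}\ge\sum_{r=1}^{d-1}\frac{\sinh((d-r)X)}{1+\cosh dX}\cos r\varphi.$$

Integration from $|X|$ to infinity yields (II.6), with

$$\beta_r(X)=\int_X^\infty\frac{\sinh((d-r)u)}{1+\cosh(du)}\,\mathrm du\le\int_0^\infty e^{-ru}\,\mathrm du=\frac1r.$$

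## Appendix B: Estimates for one large subshell

*Proof of (V.7).* With $q=e^\tau$,

$$Z(\tau)=e^{-J_{\max}\tau}\frac{\prod_{p=1}^g(1-q^p)}{\prod_{p=1}^N(1-q^p)\prod_{p=1}^{g-N}(1-q^p)}.$$

As $q\to-1$, a factor with odd $p$ tends to $2$, and one with even $p$ is equivalent to $(p/2)(1-q^2)$. The quotient is thus equivalent to $A_0[(1-q^2)/2]^\nu$, which gives the prefactor $Av^\nu$.

After the shift $\tau\to i\pi+\tau$ in (II.1), each factor is proportional to $\sinh(p\tau/2)$ for even $p$ and to $\cosh(p\tau/2)$ for odd $p$. We have

$$\log\frac{\sinh X}X=\frac{X^2}6-\frac{X^4}{180}+O(X^6),\qquad\log\cosh X=\frac{X^2}2-\frac{X^4}{12}+O(X^6).$$

Averaged over the two parities, the quadratic coefficient is twice its value at the origin and the quartic one is eight times its value. The alternating corrections are sums $\sum(-1)^pp^l=O(g^l)$. For $|\tau|\le1/g$ the exponent is therefore

$$\sigma^2\tau^2+\kappa_4\tau^4/3+O(g^2|\tau|^2+g^7|\tau|^6).$$

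Setting $\tau=iv/\sigma$ gives (V.7).

*Proof of (V.8).* Suppose first that $|v|\le\eta\sqrt g$. We have $\operatorname{Re}v^4\ge y^4-6u^2y^2$ and

$$\frac{u^2y^2}{b^4}+\frac{|v|^6}{g^2}\le C\eta^2\left(u^2+\frac{y^4}{b^4}\right).$$

For a small fixed $\eta$, Eq. (V.8) then follows from (V.7).

For the other points we refine (II.5) with $d=2$. Write $z=\xi+iy$, $t=\xi/\sigma$, $s=-y/\sigma$, and let $\delta(\xi)$ be the distance from $\xi$ to $L\mathbb Z$. We claim that

$$|f(z)|e^{-y^2}\le\sqrt{(g+1)G}\,\exp\left[\frac1{2|\sin(t/2)|}-c\min\left(g,\ \delta(\xi)^2+\frac{y^4}g\right)\right].\tag{B.1}$$

With $\gamma=\cos\varphi/\cosh X$, we have

$$\log|1-e^{X+i\varphi}|-\tfrac12\log(1+e^{2X})=\tfrac12\log(1-\gamma)\le-\gamma/2-\gamma^2/8.$$

The argument of Sec. II C then gives

$$|f(z)|\le\sqrt{(g+1)Z(2s)}\,\exp\left[\frac1{2|\sin(t/2)|}-\frac18\min_\varphi\sum_m\frac{\cos^2(\varphi+mt)}{\cosh^2(a+ms)}\right].$$

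By (II.3), $\frac12\log(Z(2s)/G)-\sigma^2s^2$ decreases with $|s|$ and is at most $\kappa_4s^4/6$ for $|s|\le\pi/g$. It is therefore at most $-c\min(g,y^4/g)$. This proves (B.1) for $|y|\ge\sqrt g$.

If $|y|\le\sqrt g$, then $g|s|\le C$. The ratio $e^{2a}=Z_{N-1}(2s)/Z_N(2s)$ is within a factor $e^{g|s|}$ of $N/(g-N+1)$, so all the $\cosh(a+ms)$ are bounded. Moreover,

$$2\sum_m\cos^2(\varphi+mt)\ge g-\left|\frac{\sin gt}{\sin t}\right|\ge cg\min(1,g^2\sin^2t)\ge c\min(g,\delta(\xi)^2).$$

This completes the proof of (B.1).

Now let $|v|\ge\eta\sqrt g$. If $|u|\le L/2$, the first term in the exponent of (B.1) is at most $1$ and the second is at most $-cg$. If $|u|>L/2$, then $\delta(\xi)\ge C_0\sqrt g$, so the first term is $O(g/C_0)$ and the second is again at most $-cg$. Taking $C_0$ large and using $\sqrt{(g+1)G}\le Cg^2|A|$, we obtain (V.8).
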